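\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cX}{\mathcal X}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
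\newtheorem{notation}[theorem]{\indent\sc Notation}

\begin{document}

\title[Normal generation on toric stacks]{Normal generation on toric Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an ample, globally generated line bundle on a projective toric Deligne-Mumford stack is normally generated once its degree on every invariant curve exceeds a bound which does not involve the dimension. The bound is polynomial in the Picard number and in the logarithm of the largest order of an automorphism group, and the logarithm cannot be omitted. As applications, we obtain the integer decomposition property for simple lattice polytopes with long edges, and embeddings of weighted projective spaces by a multiple which is polylogarithmic in the weights.
\end{abstract}

\maketitle

\section{Introduction}

A monomial of degree $ka$ in the coordinates of $\IP^d$ is a product of $k$ monomials of degree $a$. Toric varieties and toric Deligne-Mumford stacks \cite{BCS} also have homogeneous coordinates, and morphisms between them are described by homogeneous polynomials \cite{cox}, \cite{Per}. There the degrees lie in the Picard group, and a monomial of degree $kA$ need not be a product of monomials of degree $A$, even if $A$ is ample and globally generated. When it always is, $A$ is called \textit{normally generated}. The polynomials of all degrees $kA$ are then forms in the coordinates of a single projective embedding of the coarse moduli space.

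The classical criteria for normal generation depend on the dimension $d$. The multiple $kA$ is normally generated for $k\geq d-1$, and this is sharp already for simplices \cite{EW}, \cite{BGT}. The bundle $A$ itself is normally generated if its degree on every invariant curve is at least $2d(d+1)$ \cite{Gub}, \cite{HH}. Weighted projective spaces are studied in \cite{ABL} and \cite{MP}. For smooth varieties, Oda's conjecture \cite{Oda} predicts that ampleness is enough. It is now known in dimension three (see \cite{CL}) and is open in general \cite{HaHu}.

We show that the dimension can be replaced by the Picard number $r$ and the largest order $g$ of an automorphism group of a point. Set
\begin{equation}\label{h}
h:=\lceil 1000\, r\log_2(2r)+2\log_2 g\rceil .
\end{equation}
If $A$ is ample and globally generated, and has degree at least $h^{10}$ on every invariant curve, then
$$
H^0(\cX,A)\otimes H^0(\cX,B)\longrightarrow H^0(\cX,A+B)
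$$
is surjective for every line bundle $B$ such that $B-A$ is nef (Theorem \ref{mainth} and Corollary \ref{mult}). Degree $\frac12\log_2 g$ does not suffice, even for $r=1$ (Example \ref{lower}). So for a fixed Picard number, the degree needed lies between a multiple of $\log g$ and a power of $\log g$. The theorem falls short of Oda's conjecture, since the bound still depends on $r$ when $g=1$. The constants are large and have not been optimized.

Section 2 translates the statement into a problem on subset sums in the Picard group. In Section 3 we remove the obstructions which come from the automorphism groups. In Section 4 we reduce to the case where all summands are small, and in Section 5 we solve the resulting problem. Section 6 contains the applications, and the appendix contains a count of subset sums.

The closest earlier bound which is independent of the dimension comes from integer programming. By \cite{Lig}, if an integer matrix $D$ has $r$ rows and entries bounded by $b$, then the polyhedra $\{x\geq 0 \mid Dx=A\}$ with $A$ integral have the integer decomposition property after a dilation by $2^{O((\sqrt r\, b)^r)}$. In our situation $b$ is not bounded in terms of $r$ and $g$, as Hirzebruch surfaces show. Our proof uses several known techniques: rounding at a vertex of a linear program \cite{BF}, Lewis's position \cite{Lew}, Fourier analysis of subset sums (compare \cite{KLP}), and Bourgain's choice of a regular radius \cite{Bou}. Lemma \ref{width} is a lower bound for a lattice width. For smooth $3$-polytopes, a bound of this kind is the key step in \cite{CL}, where the idea is taken from an AI-written proof communicated by Micha\l ek.

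\medskip

\noindent\textit{Notation}. We work over $\IC$. Throughout, $\cX$ is a toric Deligne-Mumford stack of dimension $d\geq1$ whose coarse moduli space $X$ is projective. The generic automorphism group may be nontrivial. We denote by $\De$ the fan, by $\De(1)$ its set of rays, and by $M$ the character lattice. The group $\La:=\Pic(\cX)$ is written additively and has rank $r$. We use the following standard facts \cite{BCS}, \cite{BH}, \cite{CLS}, \cite{Per}.
\begin{enumerate}
\item[(i)] The homogeneous coordinate $z_\rho$ has a degree $D_\rho\in\La$, and $H^0(\cX,B)$ is spanned by the monomials of degree $B$. The relations among the $D_\rho$ form the lattice $M\subset\IZ^{\De(1)}$.
\item[(ii)] For a maximal cone $\sigma$, the group $\La/\lan D_\rho\mid\rho\notin\sigma\ran$ is dual to the automorphism group of the corresponding fixed point. Its order is at most $g$. A globally generated line bundle lies in $\lan D_\rho\mid\rho\notin\sigma\ran$ for every $\sigma$.
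\item[(iii)] A class $H\in\La_\IR$ is nef if and only if, for every maximal cone $\sigma$, it is a nonnegative combination of the $D_\rho$ with $\rho\notin\sigma$. We write $H\succeq H'$ if $H-H'$ is nef. The polytopes
$$
P(H):=\{x\in\IR_{\geq0}^{\De(1)}\mid \textstyle\sum_\rho x_\rho D_\rho=H\}
$$
satisfy $P(H+H')=P(H)+P(H')$ for nef $H$ and $H'$.
\item[(iv)] If $H$ is ample, the supports of the vertices of $P(H)$ are the complements of the maximal cones. The lengths of the edges with respect to $M$ are the degrees of $H$ on the invariant curves of $X$. We denote the smallest of them by $\ell(H)$.
\end{enumerate}
For $t\in\IR/\IZ$, the distance from $t$ to $0$ is denoted by $\|t\|$.

\section{Families of rays}

It is convenient to regard a monomial as the list of its factors, each repeated according to its exponent.

\begin{definition}
A \textit{family} is a finite set $U$ together with a map $i\mapsto\rho(i)$ from $U$ to $\De(1)$. We set $D_i:=D_{\rho(i)}$, and
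$$
D_S:=\sum_{i\in S}D_i\in\La\quad(S\subset U),\qquad D(x):=\sum_{i\in U}x_iD_i\in\La_\IR\quad(x\in\IR^U).
$$
We denote by $\Sigma(U)$ the set of all $D_S$, by $\lan U\ran$ the subgroup generated by the $D_i$, and by $M_U\subset\IZ^U$ the lattice of their relations in $\La$. We set
$$
P_U(H):=\{x\in\IR_{\geq0}^U\mid D(x)=H\}.
$$
A \textit{basis} is a subset $\beta\subset U$ whose classes form a basis of $\La_\IR$. It is \textit{distinguished} if it maps onto the complement of a maximal cone.
\end{definition}

A monomial is divisible by a monomial of degree $A$ if and only if its family $U$ satisfies $A\in\Sigma(U)$. Here are two ways in which this can fail.

\begin{example}
On $\IP(1,2)$, a power of the coordinate of weight $2$ has no factor of odd degree. For this reason we ask $A$ to be globally generated.
\end{example}

The next example is essentially that of \cite{EW}.

\begin{example}\label{lower}
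Let $k\geq1$ and $n:=2k+2$. Let $M\subset\IZ^n$ consist of the vectors with sum zero whose entries all have the same parity. The coordinate functions on $M$ define a stack $\cX=[\IP^{n-1}/\mu_2^{\,n-2}]$ with $r=1$ and $g=4^k$. The bundle $A:=2kD_1$ is ample and globally generated, and $\ell(A)=k$. A monomial of degree $A$ has $2k<n$ factors, so all its exponents are even. The monomial $z_1^{2k-1}z_2\cdots z_n$ has degree $2A$ and odd exponents. Hence $A$ is not normally generated, although $\ell(A)=\frac12\log_2g$.
\end{example}

Our main result says that a large degree removes all such obstructions.

\begin{theorem}\label{mainth}
Let $A$ be an ample and globally generated line bundle on $\cX$ with $\ell(A)\geq h^{10}$, where $h$ is given by \eqref{h}. Let $\prod_\rho z_\rho^{c_\rho}$ be a monomial such that $c\geq 2x$ coordinatewise for some real point $x\in P(A)$. Then it is divisible by a monomial of degree $A$.
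\end{theorem}

If $B\succeq A$, then $P(A+B)=2P(A)+P(B-A)$, so the hypothesis holds for every monomial of degree $A+B$. This gives the following.

\begin{corollary}\label{mult}
Let $A$ be as above and let $B$ be a line bundle with $B\succeq A$. Then $H^0(\cX,A)\otimes H^0(\cX,B)\to H^0(\cX,A+B)$ is surjective. In particular, $A$ is normally generated.
\end{corollary}

\begin{notation}
Until the end of Section 5 we fix $A$ as in the theorem, and set
$$
L:=h^{10},\quad m:=h^7,\quad Q:=20h^4,\quad p:=h^{-3},\quad \e:=\frac1{8h},\quad A_0:=\frac AL .
$$
The only properties of $h$ that we use are
\begin{equation}\label{hineq}
h\geq1000\,r\qquad\mbox{and}\qquad 2^h\geq g\,h^{4r}.
\end{equation}
The second holds because $h\geq2\log_2g$ and $h\geq 8r\log_2h$.
\end{notation}

Let $H$ be ample. A vertex of $P_U(H)$ has linearly independent support, so it maps to a vertex of $P(H)$. Thus the vertices of $P_U(H)$ correspond to the distinguished bases $\beta\subset U$, and the vertex $v_\beta$ has support exactly $\beta$. For each $j\in U\setminus\beta$ there is an edge at $v_\beta$ supported on $\beta\cup\{j\}$. We denote by $w^j$ the generator of $M_U\cap\IZ^{\beta\cup\{j\}}$ with $w^j_j>0$, and measure the length of the edge in multiples of $w^j$.

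\begin{lemma}\label{basic}
Let $U$ be a family.
\begin{enumerate}
\item[(a)] If $H$ is ample, every edge of $P_U(H)$ has length at least $\ell(H)$.
\item[(b)] $D_\rho\preceq A_0$ for every $\rho$.
\item[(c)] If $H\succeq H'\succeq0$ and $x\in P_U(H)$, there is $x'\in P_U(H')$ with $x'\leq x$.
\item[(d)] If $\delta>0$ and $\pm E\preceq\delta D_U$, then $E=D(x)$ for some $x\in[-\delta,\delta]^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero coordinate $v_\rho$ of a vertex $v$ of $P(H)$ is at least $\ell(H)$. Indeed, $x_\rho$ decreases along some edge at $v$, and it does so by a positive integer for each unit of length. An edge of $P_U(H)$ either maps isomorphically onto an edge of $P(H)$, or exchanges two elements lying over the same ray $\rho$ and has length $v_\rho$. This proves (a).

For (b), let $v$ be the vertex of $P(A_0)$ given by a maximal cone $\sigma$, and note that $\ell(A_0)\geq1$. If $\rho\notin\sigma$, then $v_\rho\geq1$. If $\rho\in\sigma$, the edge at $v$ along which $x_\rho$ increases contains a point with $x_\rho=1$. In both cases $A_0-D_\rho$ is a nonnegative combination of the classes of the rays outside $\sigma$.

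For $U=\De(1)$, (c) follows from $P(H)=P(H')+P(H-H')$. In general, apply this to the image of $x$ in $P(H)$, and distribute each coordinate over the elements above it in proportion to $x$. For (d), apply (c) to the constant vector $2\delta\one\in P_U(2\delta D_U)$ and the class $\delta D_U+E$, and subtract $\delta\one$ from the result.
\end{proof}

\begin{lemma}\label{round}
Let $(\Psi_i)_{i\in U}$ be vectors in $\IR^k$ and let $y\in[0,1]^U$. There is $S\subset U$ such that $\sum_i y_i\Psi_i-\sum_{i\in S}\Psi_i$ is a combination of at most $k$ of the $\Psi_i$ with coefficients in $[0,1]$.
\end{lemma}

\begin{proof}
A vertex of $\{x\in[0,1]^U\mid\sum x_i\Psi_i=\sum y_i\Psi_i\}$ has at most $k$ coordinates different from $0$ and $1$. Let $S$ be the set of its coordinates equal to $1$.
\end{proof}

\section{The automorphism groups}

A character of $\La$ which is almost trivial on a family obstructs the distribution of its subset sums. In this section we discard part of the family so that all such characters come from small linear forms.

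\begin{definition}
For a character $\theta:\La\to\IR/\IZ$, set $\|\theta\|_U:=\sum_{i\in U}\|\theta(D_i)\|$. We say that $\theta$ is \textit{$U$-isotropic} if it vanishes on $\lan\beta\ran$ for some distinguished basis $\beta\subset U$. We denote by $\mu(U)$ the largest $s\in[0,2]$ such that $P_U(sA)$ meets $[0,1]^U$.
\end{definition}

An isotropic character is an automorphism of a fixed point of $\cX$. If $\mu(U)>0$, then $U$ contains a distinguished basis, so $\lan U\ran$ contains $A$ and has index at most $g$. If $D_U\succeq sA$ with $0\leq s\leq2$, then $\mu(U)\geq s$ by Lemma \ref{basic}(c).

\begin{lemma}\label{discard}
Let $\theta$ be $U$-isotropic and let $U':=\{i\in U\mid\theta(D_i)=0\}$. Then $\mu(U')\geq\mu(U)-\|\theta\|_U/L$.
\end{lemma}

\begin{proof}
Set $s:=\mu(U)$, which is positive. The linear function $\xi(x):=\sum_i\|\theta(D_i)\|\,x_i$ has minimum $0$ on $P_U(sA)$. We claim that $\xi(v)\geq sL$ for every vertex $v$ with $\xi(v)>0$.

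Follow a path of edges from $v$, along which $\xi$ strictly decreases, to a vertex $v_\beta$ with $\xi(v_\beta)=0$. Then $\theta$ vanishes on $\lan\beta\ran$. The preceding vertex is $v_\beta+tw^j$, where $t\geq sL$ and $\theta(D_j)\neq0$. Since $w^j$ is a relation, $w^j_j\,\theta(D_j)=0$ in $\IR/\IZ$. Hence $w^j_j\|\theta(D_j)\|\geq1$, and the claim follows.

Now write a point $x\in P_U(sA)\cap[0,1]^U$ as a convex combination of vertices. As $\xi(x)\leq\|\theta\|_U$, the vertices with $\xi>0$ have total weight at most $\|\theta\|_U/(sL)$. Omitting their terms leaves a point of $P_{U'}(s'A)\cap[0,1]^{U'}$ with $s'\geq s-\|\theta\|_U/L$.
\end{proof}

A linear form on $\La_\IR$ induces a character of $\La$ by reduction modulo $\IZ$. We denote both by the same letter.

\begin{lemma}\label{width}
Let $U$ be a family such that $D_U$ is ample and $\ell(D_U)\geq Q$. Let $\theta$ be a character with $\|\theta\|_U<Q/2$. Then there is a linear form $\varphi$ such that $\theta-\varphi$ is $U$-isotropic,
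$$
\|\theta-\varphi\|_U<2Q\qquad\mbox{and}\qquad\sum_{i\in U}|\varphi(D_i)|<3Q .
$$
\end{lemma}

\begin{proof}
Let $t_i\in[-\frac12,\frac12]$ represent $\theta(D_i)$, and write $t(x):=\sum_it_ix_i$. The function $t$ is integral on $M_U$. For a distinguished basis $\beta\subset U$, let $\varphi_\beta$ be the linear form with $\varphi_\beta(D_i)=t_i$ for $i\in\beta$, and set $n_j:=t_j-\varphi_\beta(D_j)$. If $\sum_j|n_j|<2Q$ for some $\beta$, then $\varphi_\beta$ has the required properties. Suppose that there is no such $\beta$.

Fix $\beta$. We can choose $y_j\in[0,1]$ with $\sum_jy_j|n_j|=Q$, in such a way that the $n_j$ with $y_j\neq0$ are nonzero and have the same sign. Since $n_jw^j_j=t(w^j)$ is an integer, we have $1/w^j_j\leq|n_j|$ for these $j$. Set
$$
w_\beta:=\sum_{j\notin\beta}\frac{y_j}{w^j_j}\,w^j .
$$
Then $t(w_\beta)=\pm Q$. The coefficients have sum at most $Q$, so $v_\beta+w_\beta\in P_U(D_U)$ by Lemma \ref{basic}(a).

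The point $\one=(1,\dots,1)$ lies in the convex hull of the points $v_\beta+\frac12w_\beta$. Otherwise some linear function $\xi$ would be larger at all these points than at $\one$. Choose $\beta$ such that $v_\beta$ minimizes $\xi$ on $P_U(D_U)$. On this polytope, $\xi(x)=\xi(v_\beta)+\sum_{j\notin\beta}\xi_jx_j$ with all $\xi_j\geq0$. Since $y_j/2\leq1$, we get $\xi(v_\beta+\frac12w_\beta)\leq\xi(\one)$, a contradiction.

Write $\one=\sum_\beta\lambda_\beta(v_\beta+\frac12w_\beta)$ as a convex combination, and set $w:=\sum_\beta\pm\lambda_\beta w_\beta$, with the signs of the $t(w_\beta)$. As $v_\beta$ and $v_\beta+w_\beta$ are nonnegative, $|w_\beta|\leq2v_\beta+w_\beta$ coordinatewise. Hence $|w_i|\leq2$ for all $i$, and $Q=t(w)\leq2\|\theta\|_U$. This contradicts the hypothesis.
\end{proof}

\begin{proposition}\label{regular}
Let $V_0$ be a family with $\mu(V_0)=2$. There is $V\subset V_0$ with $\mu(V)\geq7/4$ and the following property. If $U\subset V$ satisfies $D_U\succeq(\mu(V)-\e)A$, then every character $\theta$ of $\lan V\ran$ with $\|\theta\|_U<Q/2$ is induced by a linear form $\varphi$ with $\sum_{i\in U}|\varphi(D_i)|<3Q$.
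\end{proposition}

\begin{proof}
Start with $V=V_0$, and suppose that the property fails for $U$ and $\theta$. Extend $\theta$ to $\La$ and take $\varphi$ as in Lemma \ref{width}. This is possible because $D_U\succeq A$. The isotropic character $\theta-\varphi$ does not vanish on $\lan V\ran$. Replace $V$ by the subset $U'\subset U$ on which it vanishes. By Lemma \ref{discard}, $\mu$ decreases by at most $\e+2Q/L\leq2\e$, while $\lan V\ran$ is replaced by a proper subgroup.

During the first $h$ steps we have $\mu\geq2-2\e h=7/4$, so the index of $\lan V\ran$ stays at most $g<2^h$. As this index at least doubles at every step, the process stops after fewer than $h$ steps.
\end{proof}

\section{Small classes}

The classes $D_\rho$ are bounded above by Lemma \ref{basic}(b), but their degrees on curves can be arbitrarily negative. We deal with the largest classes by deciding in advance which of them enter the subset sum. This makes the target so positive that the remaining classes are small in comparison.

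\begin{proposition}\label{small}
Let $V$ be a family with $\mu:=\mu(V)\geq7/4$. There are disjoint subsets $T,W\subset V$ such that
\begin{enumerate}
\item[(a)] $D_W\succeq(\mu-\e/2)A$;
\item[(b)] $\pm D_i\preceq D_W/m$ for all $i\in W$;
\item[(c)] $A-D_T=D(a)$ in $\La_\IR$ for some $a\in[\frac14,\frac34]^W$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{round} and \ref{basic}(b), there is $V_1\subset V$ with $D_{V_1}\succeq\mu A-rA_0$. Remove from $V_1$ successively bases $\beta_1,\dots,\beta_{(r+1)m}$, each of largest absolute determinant among the elements which are left. There is always a basis to choose: the sum of the remaining classes is $\succeq\mu A-3r^2mA_0$, which is ample. Let $T$ be the union of the last $m$ bases and let $V_2$ be the set which remains at the end.

Set $N_s:=2rA_0-D_{\beta_s}$, a nef class. We claim that
\begin{equation}\label{dom}
\pm D_i\preceq N_s
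\end{equation}
for every $i$ which is left after the removal of $\beta_s$. It is enough to check this on the linear forms $\gamma$ which are nonnegative on the nef cone and satisfy $\gamma(A_0)=1$. We have $\gamma(D_j)\leq1$, and hence $|\gamma(D_j)|\leq2-\gamma(D_j)$. By Cramer's rule, the coordinates of $D_i$ in the basis $\beta_s$ lie in $[-1,1]$. So
$|\gamma(D_i)|\leq\sum_{j\in\beta_s}|\gamma(D_j)|\leq\gamma(N_s)$, as claimed.

Set $A_1:=A-D_T$. Then $A_1\succeq(1-rm/L)A\succeq A/2$. Moreover $A_1=(L-2rm)A_0+\sum_{s>rm}N_s$, so \eqref{dom} gives
\begin{equation}\label{smallA}
\pm D_i\preceq A_1/m\qquad(i\in V_2).
\end{equation}
Match the $rm$ elements of $T$ with the first $rm$ bases. Since $0\leq\mu-1\leq1$, \eqref{dom} gives $\sum_{s\leq rm}N_s\succeq-(\mu-1)D_T$. Therefore
$$
D_{V_2}=D_{V_1}-D_T+\sum_{s\leq rm}N_s-2r^2mA_0\ \succeq\ \mu A_1-3r^2mA_0\ \succeq\ \nu A_1,
$$
where $\nu:=\mu-6r^2m/L$ lies in $[\frac32,2]$.

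By Lemma \ref{basic}(c), $\nu A_1=D(y)$ for some $y\in[0,1]^{V_2}$. Lemma \ref{round} and \eqref{smallA} now give $W\subset V_2$ with
$$
\pm(D_W-\nu A_1)\preceq\frac rm\,A_1 .
$$
It follows that $D_W\succeq(\nu-r/m)(1-rm/L)A$. This implies (a), because $r/m+8r^2m/L\leq\e/2$. Also $D_W\succeq A_1$, so (b) follows from \eqref{smallA}. Finally $\pm(A_1-D_W/\nu)\preceq(r/m)D_W$. By Lemma \ref{basic}(d), $A_1=D(a)$ with $|a_i-1/\nu|\leq r/m$ for all $i\in W$, which proves (c).
\end{proof}

\section{Subset sums}

Lemma \ref{round} produces a subset sum close to a prescribed class. To reach the class exactly, we set aside a small part of the family whose subset sums contain all the classes in some ball.

\begin{proposition}\label{sums}
Let $\La'\subset\La$ be a subgroup and let $W$ be a family whose classes lie in $\La'$. Assume that
\begin{enumerate}
\item[(a)] $D_W$ is ample, and $\pm D_i\preceq D_W/m$ for all $i\in W$;
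\item[(b)] if $U\subset W$ and $D_U\succeq(1-\e/4)D_W$, then every character $\theta$ of $\La'$ with $\|\theta\|_U<Q/2$ is induced by a linear form $\varphi$ with $\sum_{i\in U}|\varphi(D_i)|<3Q$.
\end{enumerate}
Then $\Sigma(W)$ contains every $A_1\in\La'$ whose image in $\La_\IR$ is $D(a)$ for some $a\in[\frac14,\frac34]^W$.
\end{proposition}

\begin{proof}
The proof has five steps.

\medskip
\noindent\textit{Step 1. A Euclidean structure.} The $D_i$ are nonzero in $\La_\IR$ and span it. By \cite{Lew} there is a scalar product on $\La_\IR$ for which
$$
\sum_{i\in W}\frac{D_i\otimes D_i}{|D_i|}=\mathrm{Id}.
$$
(Start with any scalar product, maximize $\det G$ over the endomorphisms with $\sum_i|GD_i|\leq r$, and use Lagrange multipliers.) Call $\sum_{i\in S}|D_i|$ the \textit{mass} of $S\subset W$. Taking traces shows that $W$ has mass $r$. For a linear form $\varphi$ we have $\sum_i\varphi(D_i)^2/|D_i|=|\varphi|^2$, and hence
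\begin{equation}\label{lewis}
|\varphi|\leq\sum_{i\in W}|\varphi(D_i)|\leq\sqrt r\,|\varphi| .
\end{equation}
The middle term is the support function of $D([-1,1]^W)$. So (a) and Lemma \ref{basic}(d) give
\begin{equation}\label{norm}
|D_i|\leq\sqrt r/m .
\end{equation}
The norm of an element of $\La'$ means that of its image in $\La_\IR$. Let $\IB$ be the unit ball, and let $\omega$ be the number of elements of $\La'$ of norm at most $1$.

\medskip
\noindent\textit{Step 2. Subfamilies with many subset sums.} The vectors $\Psi_i:=(D_i,\,D_i\otimes D_i/|D_i|)$ lie in a space of dimension at most $2r^2$. We choose disjoint sets $U_1,\dots,U_{2h}\subset W$ as follows. Once $U_1,\dots,U_k$ are chosen, $U_{k+1}$ is given by Lemma \ref{round}, applied to the remaining elements with constant weight $p/(1-kp)$. By induction, $\sum_{U_k}\Psi_i-p\sum_W\Psi_i$ is a combination of the $\Psi_i$ whose coefficients have total absolute value at most $2r^2k$. The same holds for the difference between the sum over the remaining elements and $(1-kp)\sum_W\Psi_i$.

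Since $4r^2h\cdot\sqrt r/m\leq p/2$, it follows from (a) and \eqref{norm} that $D_{U_k}$ is ample, that $U_k$ has mass at most $2pr$, and that
$$
\sum_{i\in U_k}\frac{D_i\otimes D_i}{|D_i|}\geq\frac p2\,\mathrm{Id}.
$$
The set $W':=W\setminus\bigcup_kU_k$ satisfies $D_{W'}\succeq(1-3hp)D_W\succeq(1-\e/4)D_W$.

For a basis $\beta\subset W$ we have $|\det\beta|=c\,[\La':\lan\beta\ran]$, with $c$ independent of $\beta$. The parallelepiped spanned by $\beta$ lies in $\IB$. So each coset of $\lan\beta\ran$ has at most $\vol(2\IB)/|\det\beta|$ elements of norm at most $1$, and $\omega\leq\vol(2\IB)/c$. If $\beta$ is distinguished, then $|\det\beta|\leq cg$. Lemma \ref{count} of the appendix, the bound $\vol(\IB)\leq2^r$ and \eqref{hineq} now give
\begin{equation}\label{dense}
|\Sigma(U_k)|\geq\frac{(p/2)^r}{c\,g\,r!\vol(\IB)}\geq\frac{\omega}{g\,(16rh^3)^r}\geq2^{-h}\omega .
\end{equation}

\medskip
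\noindent\textit{Step 3. Random subfamilies.} Call a character of $\La'$ \textit{major} if it is induced by a linear form of norm less than $6Q$, and \textit{minor} otherwise. The set $\bigcup_kU_k$ has mass at most $4hpr<1/100$, so \eqref{lewis} gives $\sum_{W'}|\varphi(D_i)|\geq|\varphi|/2$. By (b), every minor character satisfies $\|\theta\|_{W'}\geq Q/2$.

We choose disjoint random sets $R_{k,j}\subset W'$, for $1\leq k\leq2h$ and $1\leq j\leq10h$. Each element, independently of the others, is put in any given one of them with probability $p$. A minor character is \textit{bad} if $\|\theta\|_{R_{k,j}}<1/4$ for some $(k,j)$. Since $e^{-x}\leq1-x/2$ on $[0,1]$, a minor $\theta$ satisfies
$$
\mathbb E\,\exp(-\|\theta\|_{R_{k,j}})\leq\exp(-p\|\theta\|_{W'}/2)\leq e^{-5h}.
$$
So it is bad with probability at most $20h^2e^{1/4-5h}\leq2^{-3h}$.

For a finitely supported function $u$ on $\La'$, set $\hat u(\theta):=\sum_xu(x)e^{2\pi i\theta(x)}$. We give the character group its Haar probability measure, so that $\int|\hat u|^2=\|u\|_2^2$. For $k\in\{1,h+1\}$, let $u_k$ be the uniform probability measure on $\Sigma(U_k)$. It does not depend on the random choice, and $\|u_k\|_2^2\leq2^h/\omega$ by \eqref{dense}. The expected mass of $\bigcup R_{k,j}$ is at most $20h^2pr\leq1/50$. By Fubini's theorem and Markov's inequality, we can fix the $R_{k,j}$ so that
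\begin{equation}\label{bad}
\int_{\rm bad}|\hat u_k|^2\leq4\cdot2^{-2h}/\omega\qquad(k=1,\,h+1)
\end{equation}
and so that the union $Z$ of all the $U_k$ and $R_{k,j}$ has mass at most $1/10$. In particular $|\Sigma(Z)|\leq\omega$.

Now let $k\notin\{1,h+1\}$ and set $F_j:=\Sigma(U_k\cup R_{k,1}\cup\dots\cup R_{k,j})$. By \eqref{dense}, there is $j<10h$ with $|F_{j+1}|\leq\frac{11}{10}|F_j|$. Let $u_k$ be the uniform probability measure on this $F_j$. We claim that
\begin{equation}\label{damp}
|\hat u_k(\theta)|\leq1/4\qquad\mbox{if $\theta$ is minor and not bad.}
\end{equation}
There are $S,S'\subset R_{k,j+1}$ with $\|\theta(D_S-D_{S'})\|\geq1/4$. Indeed, either a single element does this, or we add terms $\pm\theta(D_i)\in[0,\frac14)$ until their sum lies in $[\frac14,\frac12)$. The sets $F_j+D_S$ and $F_j+D_{S'}$ lie in $F_{j+1}$, so their symmetric difference has at most $|F_j|/5$ elements. Hence $\sqrt2\,|\hat u_k(\theta)|\leq1/5$, which proves \eqref{damp}.

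\medskip
\noindent\textit{Step 4. A ball of subset sums.} The convolution $u:=u_1*\dots*u_h$ is a probability measure supported in $\Sigma(Z)$, so $\|u\|_2^2\geq1/\omega$. By \eqref{bad} and \eqref{damp},
$$
\int_{\rm minor}|\hat u|^2\leq\frac{4\cdot2^{-2h}+16^{1-h}\,2^h}{\omega}\leq2^{-h}\|u\|_2^2 .
$$
Let $Y_s$ be the set of elements of $\La'$ of norm at most $s\,r^{3/2}/m$. For $y\in Y_{6r}$ and $\theta$ major, we have
$|e^{2\pi i\theta(y)}-1|\leq72\pi Qr^{5/2}/m\leq1/20$. Plancherel's formula gives
\begin{equation}\label{flat}
\sum_x|u(x+y)-u(x)|^2\leq\frac1{100}\|u\|_2^2\qquad(y\in Y_{6r}).
\end{equation}

By the usual packing argument, $Y_{6r}$ is covered by $5^r$ translates of $Y_{3r}$. As $5^r<2^{3r}$, there is $s$ with $3r<s\leq6r$ and $|Y_s|\leq2|Y_{s-1}|$. Keep in \eqref{flat} only the terms with $u(x+y)=0$, and average over $y\in Y_s$. We find a point $x$ in the support of $u$ such that $x+y$ lies in this support for at least $99\%$ of the $y\in Y_s$. In the same way we find a point $x'$ for $u':=u_{h+1}*\dots*u_{2h}$.

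Let $z\in Y_1$. For $y\in Y_{s-1}$, that is, for at least half of the $y\in Y_s$, we have $z-y\in Y_s$. So for some $y$ both $u(x+y)$ and $u'(x'+z-y)$ are positive. The measures $u$ and $u'$ are built from disjoint subfamilies of $Z$. Therefore
\begin{equation}\label{ball}
x+x'+Y_1\subset\Sigma(Z).
\end{equation}

\medskip
\noindent\textit{Step 5. Conclusion.} Since $Z$ has mass at most $1/10$, we have
$$
A_1-x-x'=\sum_{i\in W\setminus Z}a_iD_i+E
$$
in $\La_\IR$, with $|E|\leq1/5$. By \eqref{lewis}, $D([-1,1]^{W\setminus Z})$ contains $\frac9{10}\IB$. So $E$ is a combination of the $D_i$, $i\in W\setminus Z$, with coefficients of absolute value at most $2/9<1/4$. Hence $A_1-x-x'$ lies in $D([0,1]^{W\setminus Z})$. By Lemma \ref{round} and \eqref{norm}, there is $S\subset W\setminus Z$ with $A_1-x-x'-D_S\in Y_1$. Now \eqref{ball} gives $A_1-D_S\in\Sigma(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
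Let $V_0$ be the family with $c_\rho$ elements over $\rho$. The hypothesis says that $\mu(V_0)=2$. Take $V\subset V_0$ as in Proposition \ref{regular}, and $T,W\subset V$ as in Proposition \ref{small}. The group $\La':=\lan V\ran$ contains $A$, and hence $A_1:=A-D_T$. Since $(1-\e/4)(\mu(V)-\e/2)\geq\mu(V)-\e$, the hypotheses of Proposition \ref{sums} hold. So $A_1=D_S$ for some $S\subset W$, and $A=D_{S\cup T}$.
\end{proof}

\section{Morphisms to projective spaces}

Let $A$ be as in Theorem \ref{mainth}. It is the pull-back of an ample line bundle on $X$, and by Corollary \ref{mult} its sections give a projectively normal embedding of $X$. A morphism $f:\cX\to\IP^N$ with $f^*\mathcal O(1)=kA$ is described by homogeneous polynomials of degree $kA$ (compare Section 5 of \cite{Per}). These are forms of degree $k$ in the coordinates of the embedding.

The same statement can be phrased in terms of polytopes.

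\begin{corollary}\label{polytope}
Let $P$ be a simple lattice polytope of dimension $d$ with $d+r$ facets. Assume that at each vertex the primitive facet normals generate a sublattice of index at most $g$. If every edge of $P$ has lattice length at least $h^{10}$, then for each $k\geq1$ every lattice point of $kP$ is a sum of $k$ lattice points of $P$.
\end{corollary}

\begin{proof}
Let $\cX$ be the stack given by the normal fan of $P$ and the primitive generators of its rays. The polytope defines an ample and globally generated line bundle $A$, and the monomials of degree $kA$ correspond to the lattice points of $kP$. Apply Corollary \ref{mult} with $B=A,2A,\dots$.
\end{proof}

Without the assumption on the edges, the conclusion holds for every dilate $cP$ with $c\geq h^{10}$.

\begin{corollary}
Grade $\IC[z_0,\dots,z_d]$ by positive integer weights $w_0,\dots,w_d\leq g$, and let $w$ be their least common multiple. If
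$$
k\geq\lceil1000+2\log_2g\rceil^{10},
$$
then the Veronese subring of index $kw$ is generated by its elements of degree $kw$.
\end{corollary}

\begin{proof}
The stack $\IP(w_0,\dots,w_d)$ has Picard group $\IZ$, and its automorphism groups have order at most $g$. The bundle $\mathcal O(w)$ is ample and globally generated, so the edges of its polytope have positive integer length. Hence $\ell(\mathcal O(kw))\geq k$, and Corollary \ref{mult} applies.
\end{proof}

\section{Appendix}

We prove the count used in Step 2 of Proposition \ref{sums}. Its first part is a classical deletion and contraction argument. The second part rests on the fact that the $D_i$, $i\in U$, are the divisor classes of a toric Fano stack, so that the chamber of $D_U$ has the largest volume among all chambers.

\begin{lemma}\label{count}
Let $U$ be a family.
\begin{enumerate}
\item[(a)] $|\Sigma(U)|$ is at least the number of bases of $U$.
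\item[(b)] Assume that $D_U$ is ample, and that $\sum_{i\in U}D_i\otimes D_i/|D_i|\geq\delta\,\mathrm{Id}$ for some $\delta>0$ and some scalar product on $\La_\IR$ with unit ball $\IB$. Then
$$
\sum_{\beta\ \mathrm{distinguished}}|\det\beta|\ \geq\ \frac{\delta^r}{r!\,\vol(\IB)} .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we show by induction that a finite list of real vectors has at least as many subset sums as linearly independent subsets. Zero vectors affect neither number. Let $v\neq0$ be in the list, and let $\Sigma'$ be the set of subset sums of the other vectors. On every line parallel to $v$ which meets $\Sigma'$, the set $\Sigma'+\{0,v\}$ has more points than $\Sigma'$. So the number of subset sums is at least $|\Sigma'|$ plus the number of subset sums of the other vectors modulo $\IR v$. The number of independent subsets satisfies the same recursion with equality.

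For (b), let $F(y)$ be the sum of $|\det\beta|$ over the bases whose cone contains $y\in\La_\IR$. The left-hand side in (b) is $F(D_U)$. We claim that $F(y)\leq F(D_U)$ for generic $y$.

Let $K\subset\IR^U$ be the kernel of $D$, and let $e_i\in K^*$ be the coordinate functions. By Gale duality, for a basis $\beta$ the simplex $S_\beta:=\conv(0,\,e_j\mid j\notin\beta)$ has volume $|\det\beta|$, for a suitable normalization of the volume on $K^*$. If $y$ is generic, the bases whose cone contains $y$ correspond to the vertices of $P_U(y)$, and the $S_\beta$ span their inner normal cones. So these simplices have disjoint interiors, and $F(y)$ is at most the volume of $C:=\conv(0,\,e_i\mid i\in U)$. Now $C$ is the polar of
$$
P_U(D_U)-\one=\{x\in K\mid e_i(x)\geq-1\mbox{ for all }i\}.
$$
The simplices $S_\beta$ with $\beta$ distinguished are therefore the pyramids over the facets of $C$ with apex $0$. Hence $F(D_U)$ equals the volume of $C$, which proves the claim.

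We integrate the claim over $\IB$. The intersection of $\IB$ with the cone of $\beta$ contains the simplex with vertices $0$ and $D_i/|D_i|$, $i\in\beta$. By the Cauchy-Binet formula,
$$
F(D_U)\vol(\IB)\geq\frac1{r!}\sum_\beta\frac{|\det\beta|^2}{\prod_{i\in\beta}|D_i|}
=\frac1{r!}\det\Big(\sum_{i\in U}\frac{D_i\otimes D_i}{|D_i|}\Big)\geq\frac{\delta^r}{r!}. \qedhere
$$
\end{proof}

\end{document}
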